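\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[british]{babel}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\hR}{\widehat{\mathbb{R}}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\d}{\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{\sc Completeness of the $\bar\partial$-approach for smooth solutions of the dispersionless KP and Whitham hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quasi-classical $\bar\partial$-dressing method is developed into a local inverse spectral transform for $C^\infty$ solutions. A class of $\bar\partial$-data is introduced which are holomorphic only in a wedge that collapses over the real axis. The nonlinear $\bar\partial$-problem is uniquely solvable for these data, and such data are constructed from arbitrary smooth Cauchy data on a spacelike surface. It follows that every smooth real solution of the first $N$ flows of the dispersionless KP hierarchy, or of the genus zero universal Whitham hierarchy, is locally obtained by dressing. No analyticity, smallness or decay is assumed.
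\end{abstract}

\begin{center}\begin{minipage}{12cm}
\emph{Key words:} Dispersionless hierarchies, Beltrami equations, inverse spectral transform.

\emph{2020 MSC:} 37K10, 37K15, 30C62.
\end{minipage}\end{center}

\section{Introduction}

The dispersionless KP (dKP) hierarchy and its extension, the universal Whitham hierarchy \cite{Kr,TT}, appear in nonlinear acoustics, topological field theory and Einstein--Weyl geometry \cite{DMT}. Konopelchenko, Mart\'{\i}nez Alonso and Ragnisco \cite{KMR} discovered that solutions of these hierarchies can be generated from the quasi-classical $\bar\partial$-problem
\begin{equation}\label{dbar}
S_{\bar z}=W(z,S_z),
\end{equation}
where $W$ is holomorphic in its second argument. The method was extended in \cite{KM} and given a $\tau$-function in \cite{BK}. It was justified in \cite{KMM} under the assumption that a suitable solution of \eqref{dbar} has been found.

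These works go from $W$ to the solution. A spectral transform also needs the opposite direction, and it needs it without analyticity, because the real dKP equation is hyperbolic. The Riemann--Hilbert and twistor descriptions of \cite{TT,DMT,Mo,TTT} are formal or analytic. Manakov and Santini \cite{MS} proposed a formal inverse spectral transform for dKP. Its holomorphic eigenfunctions were constructed by Grinevich and Santini \cite{GS}, but only at a positive distance from the real axis. A rigorous transform is available for the Pavlov equation \cite{GSW}, whose Lax pair has no derivative in the spectral parameter. In the smooth category, LeBrun and Mason \cite{LM} and Nakata \cite{Na} treat global Einstein--Weyl spaces of de Sitter type by holomorphic discs. Bohr, Monard and Paternain \cite{BMP} construct local holomorphic coordinates for the related twistor spaces of geodesic flows. None of these results gives $\bar\partial$-data for a general smooth solution of dKP.

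Here we show that the real $C^\infty$ solutions of the hierarchy with $N$ times are, locally, \emph{exactly} those produced by \eqref{dbar} from an explicit class of data. We first solve \eqref{dbar} in this class (Theorem~\ref{T1}). We then compute $W$ from Cauchy data on a two-dimensional surface (Theorem~\ref{T2}), and prove that every solution is recovered in this way (Theorem~\ref{T3}). For dKP the Cauchy data are $N-1$ arbitrary smooth functions of two variables (Theorem~\ref{T4}). The main step is the solution of the complex Hamilton--Jacobi equation on one fixed domain for all $z$ on the Riemann sphere, smoothly across the real axis, where the equation ceases to be elliptic.

\section{The hierarchies and their Cauchy data}

We begin by recalling the genus zero hierarchy of \cite{Kr} in a convenient form. Write $\hC=\C\cup\{\infty\}$, $\hR=\R\cup\{\infty\}$ and $f^*(z)=\overline{f(\bar z)}$. We call $f$ \emph{symmetric} if $f^*=f$. The operation $*$ commutes with $\partial_z$ and $\partial_{\bar z}$. Dependence on $\bar z$ is not displayed, and smooth means $C^\infty$. Neighbourhoods of the origin in the space of times will be shrunk without comment, always uniformly in $z$.

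Fix punctures $z_0=\infty,z_1,\dots,z_K$ with multiplicities $m_0\ge2$ and $m_j\ge1$, the whole collection being invariant under conjugation. Put
\[
N=\sum_{j\ge0}m_j-1,\qquad D=N-1,\qquad Q(z)=\prod_{j\ge1}(z-z_j)^{m_j},
\]
and assume $N\ge2$. The times $T=(T_1=X,T_2,\dots,T_N)$ are real, and $\partial_n=\partial/\partial T_n$. The unknowns are formal series
\begin{equation}\label{series}
\hat p_0=z+\sum_{k\ge1}p_{0k}z^{-k},\qquad
\hat p_j=q_j+\sum_{k\ge1}p_{jk}(z-z_j)^k\quad(j\ge1),
\end{equation}
with distinct $q_j$ and $p_{j1}\ne0$. Their coefficients are smooth on a common neighbourhood of $T=0$. They are real at real punctures and conjugate at conjugate punctures.

Let $z=\cL_j(p,T)$ be the inverse series, and consider the $N$ pairs
\[
\begin{array}{lll}
z^l, & (\cL_0^l)_+, & 1\le l<m_0,\\[2pt]
(z-z_j)^{-l},\quad & \big((\cL_j-z_j)^{-l}\big)_-,\quad & 1\le l<m_j,\\[2pt]
\log(z-z_j), & \log(p-q_j). &
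\end{array}
\]
Here $+$ denotes the polynomial part and $-$ the principal part at $q_j$. At non-real punctures we replace $f,f^*$ by $f+f^*$ and $i(f-f^*)$. We denote the resulting pairs by $\phi_n(z)$, $\Omega_n(p,T)$, with $\phi_1=z$ and $\Omega_1=p$. Thus $\Omega_n(\hat p_j,T)-\phi_n$ is a power series at every puncture, and it vanishes at $\infty$.

The \emph{Whitham hierarchy} is the system
\begin{equation}\label{wh}
\d\Big(\sum_{n=1}^N\Omega_n(\hat p_j(z,T),T)\,\d T_n\Big)=0,\qquad j=0,\dots,K,
\end{equation}
with $z$ held fixed. Its $\d T_1\wedge\d T_n$ components are the Lax equations $\partial_n\cL_j=\{\Omega_n,\cL_j\}$, where $\{f,g\}=f_pg_X-f_Xg_p$. The case $K=0$ gives the first $N$ flows of the dKP hierarchy.

Moving the punctures does not change the equations for the coefficients, and rescaling $z-z_j$ amounts to a real linear change of the times. Hence, whenever series \eqref{series} are given, we may and do assume that
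\begin{equation}\label{norm}
q_j(0)=z_j,\qquad p_{j1}(0)=1\qquad(j\ge1).
\end{equation}

We shall use the standard two-form \cite{Kr,TT}
\[
\omega=\sum_n\d\Omega_n\wedge\d T_n=\d p\wedge\theta+\beta,
\]
where
\[
\theta=\sum_n\partial_p\Omega_n\,\d T_n,\qquad
\beta=\sum_{m,n}\partial_m\Omega_n\,\d T_m\wedge\d T_n .
\]
Let $R=\prod_{j\ge1}(p-q_j)^{m_j}$. Counting poles shows that, for $\xi,\xi'\in\R^N$,
\[
B_\xi=R\,\theta(\xi),\qquad G_{\xi\xi'}=R\,\beta(\xi,\xi')
\]
are real polynomials in $p$, of degrees at most $D$ and $D+1$ respectively. The singular parts of the $\Omega_n$ are independent, so $\xi\mapsto B_\xi$ is an isomorphism onto the real polynomials of degree at most $D$. The form $\sum\Omega_n(p(T),T)\d T_n$ is closed if and only if
\begin{equation}\label{closed}
B_{\xi'}(p)\,\partial_\xi p-B_\xi(p)\,\partial_{\xi'}p+G_{\xi\xi'}(p)=0
\end{equation}
for all $\xi,\xi'$. By the degree bounds, \eqref{closed} has the same polynomial form in the coordinate $1/p$. It therefore makes sense for maps into $\hC$.

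Equation \eqref{wh} says that $\d\hat p_j\wedge\theta+\beta=0$ at $p=\hat p_j$. Hence the rational identity $\beta\wedge\theta=0$ holds. Contracting with $\partial_1$, we see that this identity is equivalent to
\begin{equation}\label{zs}
\omega=(\d p-\eta)\wedge\theta,\qquad \eta=\sum_n\partial_1\Omega_n\,\d T_n .
\end{equation}
In components, \eqref{zs} is the Zakharov--Shabat system $\partial_m\Omega_n-\partial_n\Omega_m+\{\Omega_n,\Omega_m\}=0$.

We count $\infty$ as a zero of $B_\xi$ of multiplicity $D-\deg B_\xi$. A two-dimensional surface $\Sigma\subset\R^N$ through $0$ is \emph{spacelike} if $B_\xi$ has $D$ distinct zeros on $\hR$ for every nonzero tangent vector $\xi$. This is an open condition. Spacelike surfaces always exist, since the polynomials $\lambda(p+i)^D+\bar\lambda(p-i)^D$, $\lambda\in\C\setminus\{0\}$, have this property. By \emph{Cauchy data} we mean series \eqref{series} with coefficients defined on $\Sigma$, for which $\Sigma$ is spacelike and the pull-back of \eqref{wh} to $\Sigma$ holds.

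\section{$\bar\partial$-problems with data in a wedge}

Let $\Gamma=\hR\cup\{z_1,\dots,z_K\}$, and let $\rho(z)$ be the spherical distance to $\Gamma$, scaled so that $\rho\le1$. A smooth function on $\hC$, possibly with parameters, is \emph{flat} if it vanishes to infinite order on $\Gamma$. Flatness survives multiplication by any function that is smooth off $\Gamma$ and whose derivatives of all orders are bounded by powers of $1/\rho$.

A function is \emph{almost analytic} if its $\bar z$-derivative vanishes to infinite order on $\hR$. Its Taylor series at real points are then determined by its values on $\hR$. By Borel's lemma with parameters \cite[Theorem 1.2.6]{Ho}, every smooth real function on $\hR$ has a symmetric almost analytic extension, supported as close as we wish to its support.

The following remark will be used several times. Let $p(z,T)$ be a smooth family of symmetric diffeomorphisms of $\hC$ whose full Taylor series at the punctures are \eqref{series}. Then
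\begin{equation}\label{hn}
h_n=\Omega_n(p,T)-\phi_n
\end{equation}
is a smooth symmetric function on $\hC$ vanishing at $\infty$, and $Qp_z/R(p)$ is smooth and nowhere zero. Indeed, near a puncture $p$ differs from a truncation of \eqref{series} by a function vanishing to any prescribed order. For the logarithms we use that $(p-q_j)/(z-z_j)$ is smooth and nonzero on the sphere, and we take the branch vanishing at $\infty$.

For $z\notin\Gamma$ the map
\[
\lambda\mapsto M(z,\lambda)=\frac{\lambda(z+i)^D+\bar\lambda(z-i)^D}{Q(z)}
\]
is an $\R$-linear automorphism of $\C$. Let $\Delta_r(z)$ be the image of the disc $|\lambda|<r$. It is the interior of an ellipse, which collapses to a segment as $z$ approaches a real point other than a puncture.

We call $W(z,M)$, defined for $z\notin\Gamma$ and $M\in\Delta_r(z)$ with some $r>0$, \emph{admissible} if:
\begin{enumerate}
\item[(i)] $W$ is holomorphic in $M$, $W(z,0)=0$, and $|W_M|\le\kappa$ for a constant $\kappa<1$;
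\item[(ii)] $W(\bar z,\bar M)=\overline{W(z,M)}$;
\item[(iii)] $W(z,M(z,\lambda))$ extends to a flat function on $\hC\times\{|\lambda|<r\}$.
\end{enumerate}
An example for dKP is
\[
W=\varepsilon\,\psi(|z|^2)\sum_{n\ge1}e^{-\sqrt n}\,\varphi(n\operatorname{Im}z)\sin(nM),
\]
where $\varepsilon$ is small and real, $\psi$ and $\varphi$ are real test functions, and $\varphi$ is even and vanishes near $0$. On the support, $n\operatorname{Im}M$ is bounded in $\Delta_r(z)$, and derivatives cost only powers of $n$. Such a $W$ is in general unbounded on every fixed disc $|M|<r_0$.

The next lemma shows that symmetry alone keeps $S_z$ inside the wedge.

\begin{lemma}\label{L1}
Let $F$ be smooth and symmetric on $\C$, with $z^{-D}F$ smooth at $\infty$. There is a unique smooth function $\lambda=\lambda[F]$ on $\hC$ such that
\[
F=\lambda\,(z+i)^D+\bar\lambda\,(z-i)^D .
\]
It depends smoothly on parameters, $\lambda(\bar z)=\lambda(z)$, and $\sup|\lambda|\le C\|F\|_{C^1}$. If $\lambda$ vanishes at a point of $\hR$, then so do $F$ and its normal derivative. Near $\infty$ the last two assertions refer to $z^{-D}F$.
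\end{lemma}

\begin{proof}
Put $E_\pm=(z\pm i)^D$. Off the real axis we must have
\[
\lambda=\frac{\bar E_+F-E_-\bar F}{|E_+|^2-|E_-|^2}.
\]
On the real axis the numerator vanishes and the denominator has a simple zero. The same holds at $\infty$ after dividing $F$ and $E_\pm$ by $z^D$. This gives smoothness and the bound. Uniqueness gives $\lambda(\bar z)=\lambda(z)$, so the normal derivative of $\lambda$ vanishes on $\hR$. The last assertion follows.
\end{proof}

\section{The dressing method for smooth solutions}

We look for solutions of \eqref{dbar} of the form
\begin{equation}\label{S}
S=\sum_nT_n\phi_n(z)+s(z,T),\qquad s(\infty,T)=0,\qquad S_z\in\Delta_r(z)\ \text{ for } z\notin\Gamma .
\end{equation}
Since $\int_{\hC}\d f\wedge\d\bar f=0$, we have the Liouville property
\begin{equation}\label{liou}
f\in C^1(\hC),\quad |f_{\bar z}|\le\kappa|f_z|\ \text{a.e.},\quad f(\infty)=0\qquad\Longrightarrow\qquad f=0 .
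\end{equation}
We also use the classical theorem on isothermal coordinates \cite{AIM}. A Beltrami equation with smooth coefficient on $\hC$, of modulus at most $\kappa<1$, is solved by a diffeomorphism $\Phi$ of $\hC$ fixing $\infty$. Every local solution is a holomorphic function of $\Phi$.

\begin{theorem}\label{T1}
Let $W$ be admissible. For each small real $T$, problem \eqref{dbar}, \eqref{S} has exactly one solution with $s\in C^1(\hC)$. The function $s$ is symmetric and smooth in $(z,T)$. The function $p=\partial_1S$ is a diffeomorphism of $\hC$, and its Taylor series at the punctures solve the hierarchy \eqref{wh}.
\end{theorem}

\begin{proof}
The sets $\Delta_r(z)$ are convex, so \eqref{liou} applies to the difference of two solutions. This proves uniqueness.

Multiply $W$ by a real cut-off function of $\lambda$, equal to $1$ for $|\lambda|\le r/2$ and supported in $|\lambda|<r$. Extend the product by zero and call it $\widetilde W$. By (iii), the form $\widetilde W(z,\sum T_n\phi_n'+s_z)\,\d\bar z$ is a smooth function of $z\in\hC$, of $T$, and of the covector $s_z\d z$. Hence
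\[
(T,s)\mapsto\Big(s_{\bar z}-\widetilde W\big(z,\textstyle\sum T_n\phi'_n+s_z\big)\Big)\d\bar z
\]
is a smooth map of Banach spaces. Here $s$ ranges over the symmetric functions of class $C^{2,1/2}$ vanishing at $\infty$, and the values are symmetric $(0,1)$-forms of class $C^{1,1/2}$.

The map vanishes at $(0,0)$. Its $s$-derivative there is $\partial_{\bar z}-\mu\partial_z$, where $\mu=W_M(z,0)$ is flat. The elliptic family $\partial_{\bar z}-t\mu\partial_z$, $0\le t\le1$, joins it to the isomorphism $\bar\partial$, so its index is zero. It is injective by \eqref{liou} and commutes with $*$. The implicit function theorem now gives a symmetric solution $s=O(|T|)$.

By Lemma~\ref{L1}, $|\lambda[QS_z]|\le C|T|<r/2$ for small $T$. So the cut-off is inactive and $S$ solves \eqref{dbar}, \eqref{S}. Elliptic regularity makes $s$ smooth in $z$. The linearization at each such solution is again a Beltrami operator, with the flat coefficient $\mu=W_M(z,S_z)$. The implicit function theorem in the spaces $C^{l,1/2}$ therefore gives smoothness in $(z,T)$.

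The rest is the argument of \cite{KMR}. Since $s_{\bar z}$ is flat, the Taylor series of $s$ at the punctures do not contain $\bar z$. Every $\partial_nS$ solves $f_{\bar z}=\mu f_z$ off the punctures. In particular $p=z+\partial_1s$ is a nonconstant entire function of $\Phi$ with linear growth. Thus $p$ is a diffeomorphism, and its series have the form \eqref{series}. The function
\[
\partial_nS-\Omega_n(p,T)=\partial_ns-h_n
\]
is smooth on $\hC$, vanishes at $\infty$ and solves the same Beltrami equation. By \eqref{liou} it is zero. Hence $\d S=\sum\Omega_n(p,T)\d T_n$, which implies \eqref{wh}.
\end{proof}

We call this solution of the hierarchy the \emph{dressing} of $W$.

\section{The direct problem}

\begin{theorem}\label{T2}
For any Cauchy data there is an admissible $W$ whose dressing takes these data near the origin of $\Sigma$.
\end{theorem}

Let $\sigma=a+ib$ be a coordinate on $\Sigma$ centred at the origin. Write $B_1,B_2,G$ for $B_{\partial_a},B_{\partial_b},G_{\partial_a\partial_b}$. On $\Sigma$ the system \eqref{closed} is the single equation
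\begin{equation}\label{hopf}
\mathcal E(p):=B_2(p,\sigma)\,p_a-B_1(p,\sigma)\,p_b+G(p,\sigma)=0 .
\end{equation}
We first solve it up to a flat error and then remove the error. As is usual in asymptotic analysis, flatness allows us to lose any power of $\rho$ in the second step.

\begin{lemma}\label{L2}
There is a smooth family $P(z,\sigma)$ of symmetric diffeomorphisms of $\hC$, with Taylor series $\hat p_j$ at the punctures, such that $P_{\bar z}$ and $\mathcal E(P)$ are flat.
\end{lemma}

\begin{proof}
By Borel's lemma, $\hat p_j-z$ is the Taylor series of a smooth function $f_j(z,\sigma)$ near $z_j$. Choose these functions compatible with $*$, and almost analytic at real punctures. Let $\chi_0$ be a symmetric almost analytic cut-off equal to $1$ near $0$, and put
\[
P^0=z+\chi_0\Big(\frac1{\epsilon z}\Big)f_0+\sum_{j\ge1}\chi_0\Big(\frac{z-z_j}{\epsilon}\Big)f_j .
\]
We have $f_0=O(1/z)$, and $f_j(z,0)=O(|z-z_j|^2)$ by \eqref{norm}. So the gradient of $P^0(z,0)-z$ tends to zero uniformly as $\epsilon\to0$. Fix $\epsilon$ so small that $P^0$ is almost analytic and $P^0(\cdot,0)$ is a diffeomorphism of $\hC$. By the definition of Cauchy data, $\mathcal E(P^0)$ vanishes to infinite order at the punctures.

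For $z\in\hR$, equation \eqref{hopf} is a real quasi-linear equation. Its characteristic direction $(B_2,-B_1)$ is well defined on all of $\hR$, because the polynomials of a spacelike plane have no common zero. Prescribe the values $P^0(z,\cdot)$ on the line through $\sigma=0$ orthogonal to this direction at $(P^0(z,0),0)$. The method of characteristics and the compactness of $\hR$ give a smooth solution $P^1(z,\sigma)\in\hR$ on a disc independent of $z\in\hR$.

Gronwall's inequality along the characteristics shows that $P^1-P^0$ vanishes to infinite order at the real punctures. At $\infty$ we apply it in the coordinate $1/p$. The difference also vanishes at $\sigma=0$. So it equals $ag_1+bg_2$, where $g_1,g_2$ are smooth and vanish to infinite order at the real punctures. Extend $g_1,g_2$ almost analytically and symmetrically, with support away from the non-real punctures, and put
\[
P=P^0+ag_1+bg_2 .
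\]
The series at the punctures are unchanged. Since $P(\cdot,0)=P^0(\cdot,0)$, the map $P(\cdot,\sigma)$ is a diffeomorphism for small $\sigma$. Finally, $\mathcal E(P)$ is almost analytic and zero on $\hR$, so it vanishes there to infinite order.
\end{proof}

Grinevich and Santini \cite{GS} solved the complex Hopf equation, away from the real axis, by a contraction argument with the Beurling transform in Sobolev spaces. We use the same tools, but start from $P$.

\begin{lemma}\label{L3}
There are $\delta>0$ and a symmetric solution $p(z,\sigma)$ of \eqref{hopf}, defined for all $z\in\hC$ and $|\sigma|<\delta$, such that $p-P$ is flat and vanishes at $\sigma=0$.
\end{lemma}

\begin{proof}
It suffices to treat $\operatorname{Im}z\ge0$, since a flat correction extends smoothly by symmetry.

\emph{Normal form.} As $\Sigma$ is spacelike, $B_2/B_1$ takes no value in $\hR$ on the upper half-plane. Changing the sign of $b$ if necessary, we may assume that it maps this half-plane into itself. Then $B_2+iB_1$ has degree $D$ and no zero with $\operatorname{Im}p\ge0$. In the variable $w=(p-i)/(p+i)$, equation \eqref{hopf} becomes
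\begin{equation}\label{belt}
\mathcal F(w):=w_{\bar\sigma}-\nu(w,\sigma)w_\sigma-\gamma(w,\sigma)=0,
\end{equation}
where
\[
\nu=-\frac{B_2-iB_1}{B_2+iB_1},\qquad \gamma=-\frac{2i\,G}{(p+i)^2(B_2+iB_1)} .
\]
Both coefficients are holomorphic in $w$ near the closed unit disc, and $\nu$ maps the open disc into itself. The Schwarz--Pick lemma gives $1-|\nu|\ge c(1-|w|)$.

Let $w^0$ correspond to $P$, and put $\zeta=(z-i)/(z+i)$. As a function of $\zeta$, $w^0$ is an orientation-preserving diffeomorphism of the closed disc. Therefore $J=\partial_\zeta w^0$ never vanishes, and for some $c>0$
\begin{equation}\label{ell}
1-|w^0|\ge c\rho,\qquad 1-|\nu_0|\ge c\rho,\qquad \nu_0:=\nu(w^0,\sigma).
\end{equation}
The error $e=\mathcal F(w^0)$ is flat. The linearization of $\mathcal F$ at $w^0$ sends $J$ to $e_\zeta$, which is also flat. So the substitution $w=w^0+Jg$ turns \eqref{belt} into
\begin{equation}\label{g}
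g_{\bar\sigma}-\nu_0g_\sigma=e_1+e_2g+F_1g^2+F_2\,g\,g_\sigma .
\end{equation}
Here $e_1=-e/J$ and $e_2=-e_\zeta/J$ are flat. The functions $F_i(\zeta,\sigma,g)$ are smooth up to $|\zeta|=1$ and holomorphic in $g$ on a fixed disc. The factor $J$ has removed the zeroth-order term up to a flat remainder. This is what keeps the loss below polynomial in $1/\rho$.

\emph{The linear estimate.} Put $\sigma=\delta\tau$. Let $\chi(\tau)$ be a cut-off with values in $[0,1]$, equal to $1$ for $|\tau|\le1$ and supported in $|\tau|<2$. Let $\mathcal H^l$ be the space of $f\in H^l(\C)$ supported in $|\tau|\le2$, with norm $\|f\|_l$.

For $f\in\mathcal H^l$ with $l\ge2$, let $g$ be the Cauchy transform of $f$ minus its value at $0$. Then $g_{\bar\tau}=f$ and $g_\tau=\Pi f$, where the Beurling transform $\Pi$ is a Fourier multiplier of modulus one. The map $f\mapsto g$ is bounded into $H^{l+1}$ of the disc $|\tau|<2$. We obtain a solution of \eqref{g} on $|\tau|<1$ from any solution of
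\begin{equation}\label{fix}
Af=\mathcal N(f),
\end{equation}
where
\[
A=1-\chi\nu_0\Pi,\qquad
\mathcal N(f)=\chi\big[\delta(e_1+e_2g+F_1g^2)+F_2\,g\,\Pi f\big].
\]

Let $z\notin\Gamma$. The constants below are independent of $z$ and of small $\delta$. By \eqref{ell}, the Neumann series gives $\|A^{-1}\|\le(c\rho)^{-1}$ on $\mathcal H^0$. Since $\Pi$ commutes with translations, difference quotients give $\|f\|_l\le C_l\rho^{-1}(\|Af\|_l+\|f\|_{l-1})$. Hence
\begin{equation}\label{inv}
\|A^{-1}\|_{\mathcal H^l\to\mathcal H^l}\le C_l\,\rho^{-l-1}.
\end{equation}

\emph{The fixed point.} For $l\ge2$ the space $H^l$ is an algebra. So for every $m$, and for $f,f'$ in a fixed small ball of $\mathcal H^l$,
\[
\begin{gathered}
\|\mathcal N(0)\|_l\le C_{lm}\,\delta\rho^m,\\
\|\mathcal N(f)-\mathcal N(f')\|_l\le C_{lm}\big(\delta\rho^m+\|f\|_l+\|f'\|_l\big)\|f-f'\|_l .
\end{gathered}
\]
Consider the ball of radius $r_l=\sqrt\delta\,\rho^{l+2}$ in $\mathcal H^l$, and take $m=2l+4$. By \eqref{inv}, there is a constant $C_l'$ such that $A^{-1}\mathcal N$ has Lipschitz constant at most $C'_l\sqrt\delta\,\rho$ on this ball and $\|A^{-1}\mathcal N(0)\|_l\le C'_l\sqrt\delta\,\rho\,r_l$. Thus $A^{-1}\mathcal N$ is a contraction of the ball into its interior whenever $C'_l\sqrt\delta\,\rho\le1/4$.

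Fix $\delta$ so that this holds for $l=2$ and all $z\notin\Gamma$. Since $|Jg|\le C\sqrt\delta\rho^4$, we may also arrange by \eqref{ell} that $|w|<1$. This defines $f$ for all $z\notin\Gamma$. By the implicit function theorem, $f$ is smooth in $z$ with values in $\mathcal H^2$.

\emph{Smoothness and flatness.} Off $\Gamma$, the function $w$ and all its derivatives in $z,\bar z$ belong to $H^3\subset C^{1,1/2}$ in the variable $\sigma$. Equation \eqref{belt} is elliptic there, because $|w|<1$. Interior Schauder estimates for \eqref{belt} and its derivatives in $z,\bar z$ show that $w$ is smooth for $z\notin\Gamma$, $|\sigma|<\delta$.

Now fix $l\ge2$. Near $\Gamma$ the contraction condition holds in $\mathcal H^l$ with the same $\delta$. The ball of radius $r_l$ lies in the ball used for $l=2$, so the fixed point is the same. It satisfies
\[
\|f\|_l\le2\|A^{-1}\mathcal N(0)\|_l=O(\rho^m)\qquad\text{for every } m .
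\]
The linearization of \eqref{fix} at $f$ has an inverse of norm $O(\rho^{-l-1})$. Differentiate \eqref{fix} repeatedly in $\zeta,\bar\zeta$. The highest derivative of $f$ solves the linearized equation, and each term on the right contains a lower derivative of $f$ or a derivative of $e_1$. By induction, every derivative of $f$ is $O(\rho^m)$ in $\mathcal H^l$ for every $m$. Since $l$ is arbitrary, $g$ extends by zero to a flat function.

It follows that $p-P=2iJg/((1-w)(1-w^0))$ is flat. It vanishes at $\sigma=0$ because $g$ does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
For small $\sigma$, the map $p(\cdot,\sigma)$ of Lemma~\ref{L3} is a symmetric diffeomorphism with series $\hat p_j$, and $p_{\bar z}$ is flat. By \eqref{hopf}, the form $\sum h_n\d T_n$ is closed on $\Sigma$. Let $s$ be its primitive with $s(z,0)=0$, and put $S=\sum T_n\phi_n+s$. Then $\d S=\sum\Omega_n(p,\sigma)\d T_n$, and differentiation in $z$ and $\bar z$ gives
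\begin{equation}\label{key}
\d S_z=p_z\,\theta,\qquad \d S_{\bar z}=p_{\bar z}\,\theta .
\end{equation}
In particular $S_{\bar z}$ is flat.

Let $\lambda(z,\sigma)=\lambda[QS_z]$, so that $\lambda(z,0)=0$. We claim that the differential of $\lambda$ in $\sigma$ is invertible for every $z\in\hC$. For a tangent vector $\xi$, \eqref{key} gives
\[
\partial_\xi\lambda=\lambda\Big[\frac{Qp_z}{R(p)}\,B_\xi(p)\Big],
\]
and the first factor in the bracket is nowhere zero. Suppose that $\partial_\xi\lambda=0$ at $z$. If $z\notin\hR$, then $B_\xi$ has the non-real zero $p(z,\sigma)$. If $z\in\hR$, then $B_\xi(p)$ and its normal derivative vanish by Lemma~\ref{L1}, so $p(z,\sigma)$ is a double zero of $B_\xi$. At $\infty$ the same argument applies to $p^{-D}B_\xi(p)$. As $\Sigma$ is spacelike, $\xi=0$ in all cases. This proves the claim.

Since $\hC$ is compact, $(z,\sigma)\mapsto(z,\lambda)$ maps a neighbourhood of $\hC\times\{0\}$ diffeomorphically onto $\hC\times\{|\lambda|<r\}$ for some $r>0$. Let $\sigma(z,\lambda)$ be the inverse, and define
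\begin{equation}\label{W}
W\big(z,M(z,\lambda)\big)=S_{\bar z}\big(z,\sigma(z,\lambda)\big).
\end{equation}
Properties (ii) and (iii) follow from the symmetry and flatness of $S_{\bar z}$, and $W(z,0)=0$. By \eqref{key}, $\d S_{\bar z}=(p_{\bar z}/p_z)\,\d S_z$. Thus $W$ is holomorphic in $M$, with $W_M=p_{\bar z}/p_z$. This is the dilatation of an orientation-preserving diffeomorphism of the sphere, so after decreasing $r$ its modulus is at most some $\kappa<1$. Hence $W$ is admissible.

By construction, $S$ solves \eqref{dbar}, \eqref{S} at the points of $\Sigma$ near $0$. It therefore equals there the solution $S^W$ of Theorem~\ref{T1}. The functions $p$ and $\partial_1S^W$ solve the same Beltrami equation, and both are $z+O(1/z)$. By \eqref{liou} they coincide.
\end{proof}

\section{Completeness for the Whitham hierarchy}

\begin{theorem}\label{T3}
Every smooth solution \eqref{series} of the hierarchy \eqref{wh} is, near $T=0$, the dressing of an admissible $W$. One may take the function \eqref{W} computed from its restriction to any spacelike surface through $0$. Consequently, any Cauchy data extend to exactly one germ of solution.
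\end{theorem}

\begin{proof}
Let $\Sigma$ be spacelike, and let $p$, $S$, $W$ be constructed on $\Sigma$ as in Section 5. We extend $p$ and $S$ along the kernel of $\omega$.

For $p\in\hC$, let $V(T,p)$ be the space of $\xi\in\R^N$ such that $B_\xi$ vanishes at $p$ and $\bar p$, doubly if $p\in\hR$. It corresponds to the multiples of a real binary quadratic form depending smoothly on $p$. So $V$ is a smooth bundle of rank $N-2$. Where $p$ is non-real and not a pole, \eqref{zs} shows that the real kernel of $\omega$ consists of the vectors $(\xi,\dot p)$ with $\xi\in V$ and $\dot p=\eta(\xi)$. Equivalently,
\begin{equation}\label{ker}
\xi\in V(T,p),\qquad B_{\xi'}(p)\,\dot p+G_{\xi\xi'}(p)=0,
\end{equation}
for any $\xi'$ with $B_{\xi'}(p)\ne0$.

Formula \eqref{ker}, and its counterpart in $1/p$, extend the kernel to a smooth distribution $\mathcal V$ for all $p\in\hC$. This distribution is invariant under conjugation. On a dense open set it is the kernel of a closed form, so it is integrable everywhere. Since $\Sigma$ is spacelike, $\mathcal V$ is complementary to $\Sigma\times\hC$.

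Projection along the leaves is therefore a smooth map from a neighbourhood of $\{0\}\times\hC$ to $\Sigma\times\hC$. Extend the inverse function $z(\sigma,p)$ of $p(z,\sigma)$ so that it is constant on the leaves. For small $T$ the extension is still a symmetric diffeomorphism in $p$. Let $p(z,T)$ be its inverse. For each $z$, the graph of $p(z,\cdot)$ is a union of leaves.

Next we identify the Taylor series of $p$ at $z_j$. Let $\tilde p$ be a Borel sum of the given series $\hat p_j(z,T)$. It satisfies \eqref{closed} up to $O(|z-z_j|^m)$ for every $m$. Along a path in a leaf, $p$ satisfies \eqref{ker} and $B_\xi(p)=0$. Subtracting, we find
\[
\Big|\frac{\d}{\d t}(p-\tilde p)\Big|\le C|p-\tilde p|+C_m|z-z_j|^m .
\]
On $\Sigma$ we have $p-\tilde p=O(|z-z_j|^m)$. By Gronwall's inequality, $p(z,T)$ has Taylor series $\hat p_j(z,T)$ for all small $T$. At $\infty$ we argue in the coordinates $1/z$ and $1/p$.

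Let $z\notin\Gamma$. The restriction of $\omega$ to the graph of $p(z,\cdot)$ is closed and annihilated by $\mathcal V$, so it is invariant along the leaves. It vanishes over $\Sigma$ by \eqref{hopf}, and hence everywhere. Thus $\sum h_n\d T_n$ is closed, and by continuity this holds for all $z$. Its primitive extends $s$ and $S$ to all small $T$, with $\partial_1S=p$, and \eqref{key} remains valid.

Since $\theta$ vanishes on $V$, both $S_z$ and $S_{\bar z}$ are constant on the leaves. The relations $S_z\in\Delta_r(z)$ and $S_{\bar z}=W(z,S_z)$ therefore propagate from $\Sigma$. By Theorem~\ref{T1}, $S=S^W$, so the given solution is the dressing of $W$. As $W$ was constructed from the Cauchy data alone, the last assertion follows from this and Theorem~\ref{T2}.
\end{proof}

For convergent series we recover the support condition of \cite{KMR}, together with the whole infinite hierarchy.

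\begin{corollary}
Suppose that the Cauchy data converge, in fixed neighbourhoods of the punctures, to smooth functions of $(z,\sigma)$. Then $W$ can be chosen to vanish for $z$ near the punctures. This single $W$ extends the solution, near $T=0$, to arbitrarily large multiplicities $m_j$.
\end{corollary}

\begin{proof}
In Lemma~\ref{L2}, take $P^0$ equal to the sum of the series near each puncture. Then $P^1=P^0$ there, and we may take $P=P^0$ there. Near the punctures we get $e_1=0$, hence $g=0$, $p_{\bar z}=0$ and $W=0$.

Let $M'(z,\lambda')$ correspond to larger multiplicities. The proof of Lemma~\ref{L1} is local in $z$. Away from the punctures it shows that $\lambda[QM']$ is smooth and $O(|\lambda'|)$. So $W$, extended by zero for $z$ near the punctures, is admissible for the larger multiplicities with a smaller $r$. By uniqueness, its dressing reduces to the original solution when the new times vanish.
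\end{proof}

\section{Solutions of the dKP hierarchy}

Let $K=0$ and $\cL_0=p+\sum_{k\ge1}U_kp^{-k}$. The polynomials $\Omega_1,\dots,\Omega_N$ involve only $U_1,\dots,U_{N-1}$. So \eqref{zs} is a closed system for these functions, and no formal series need be given in advance.

\begin{theorem}\label{T4}
Let $U_1,\dots,U_{N-1}$ be arbitrary smooth real functions on a surface $\Sigma\subset\R^N$ which is spacelike at $0$. They extend to a unique germ of smooth real solution of \eqref{zs}, and this germ is the dressing of an admissible $W$. In particular, every smooth real solution of the dKP equation
\begin{equation}\label{dkp}
(u_{T_3}-3uu_X)_X=\tfrac34\,u_{T_2T_2}
\end{equation}
is given, near any point taken as the origin, by
\begin{equation}\label{u}
u=-\frac1\pi\,\frac{\partial}{\partial X}\iint_{\C}W(z,S_z)\,\d(\operatorname{Re}z)\,\d(\operatorname{Im}z),
\end{equation}
where $W$ is admissible and $S=zX+z^2T_2+z^3T_3+O(1/z)$ is the solution of Theorem~\ref{T1}.
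\end{theorem}

\begin{proof}
Let $Y$ be either $\Sigma$, or a neighbourhood of $0$ in $\R^N$ on which \eqref{zs} holds. In both cases $\d T_N\ne0$ on $Y$, since otherwise $B_1$ and $B_2$ would share the zero $\infty$. We take $Y$ to be a box in coordinates that include $T_N$. We show that the given functions can be completed to a series $\hat p_0$ satisfying \eqref{wh} on $Y$.

The coefficients $p_{01},\dots,p_{0,N-1}$ are determined by $U_1,\dots,U_{N-1}$. For any choice of the others,
\[
\sum_n\Omega_n(\hat p_0)\,\d T_n=\sum_nz^n\d T_n+\sum_{k\ge1}\alpha_kz^{-k}
\]
with one-forms $\alpha_k$. Suppose that $\alpha_1,\dots,\alpha_{k-1}$ are closed. Then $\d\alpha_k\wedge\d T_N=0$. On a surface this is trivial. In the other case it is the leading term of the identity $(\d\hat p_0\wedge\theta+\beta)\wedge\theta=0$, because $\theta=Nz^{N-1}\d T_N+O(z^{N-2})$.

Thus $\alpha_k$ is closed on the level sets of $T_N$, and $\alpha_k=\d\psi+h\,\d T_N$ with smooth real $\psi,h$. Subtracting $h/N$ from $p_{0,N+k-1}$ changes $\alpha_k$ into $\d\psi$ and leaves $\alpha_1,\dots,\alpha_{k-1}$ unchanged. By induction we obtain $\hat p_0$. At each step the new coefficient is unique up to adding a function of $T_N$.

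Taking $Y=\Sigma$ and applying Theorem~\ref{T2}, we get existence. Given any solution of \eqref{zs} with the same values on $\Sigma$, choose the free functions of $T_N$ successively so that its series agrees on $\Sigma$ with the one just used. By Theorem~\ref{T3} it is the dressing of the same $W$.

For $N=3$ and $u=U_1$, system \eqref{zs} reads
\[
2\partial_1U_2=u_{T_2},\qquad 3\partial_2U_2=2u_{T_3}-6uu_X .
\]
It is locally solvable for $U_2$ exactly when \eqref{dkp} holds. Formula \eqref{u} follows from $U_1=-p_{01}$ and the Cauchy--Pompeiu formula for $s$.
\end{proof}

For $N=3$, spacelike has its usual meaning for the metric $\d T_2^2-3\,\d X\d T_3-9u\,\d T_3^2$. Local solvability of \eqref{dkp} from such a surface also follows from the theory of hyperbolic equations. What Theorem~\ref{T4} adds is that the $\bar\partial$-method produces the solution.

We finish by showing that neither the wedge nor the local character of the results can simply be dropped.

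Suppose first that an admissible $W$ vanishes near the punctures, and agrees for $|M|<r_0$ with a smooth function on $\C\times\{|M|<r_0\}$ that is holomorphic in $M$. Then no cut-off is needed in the proof of Theorem~\ref{T1}, and the holomorphic implicit function theorem applies with complex $T$. The dressing is therefore real-analytic. Such data miss every solution with non-analytic Cauchy data on a spacelike plane.

Next take $N=2$. The whole $(X,T_2)$-plane is then spacelike, and $u=U_1$ is an arbitrary Cauchy datum. A dressing defined on the whole plane would give functions $p$ as in the following statement. It is a rigidity result of the type of E.~Hopf; compare Bialy \cite{Bi}.

\begin{proposition}
Let $u\in C_c^\infty(\R^2)$ be real. Suppose that for all large real $z$ the equation $p_{T_2}=(p^2+2u)_X$ has a smooth real solution on $\R^2$, and that $p-z\to0$ locally uniformly as $z\to\infty$. Then $u=0$.
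\end{proposition}

\begin{proof}
The characteristics $X'=-2p$ satisfy $X''=-4u_X$, so they are complete and foliate the plane. They are straight outside a disc containing the support of $u$. Those passing far to either side of the disc are disjoint full lines, so they have a common value $p=c(z)$. The others are confined between two such lines, so their ends have the same slope. Every point outside the disc lies on an end. Hence $p=c$ outside the disc.

A primitive $\varphi$ of $(p-c)\d X+(p^2-c^2+2u)\d T_2$ is thus constant outside the disc. Integrating $\varphi_{T_2}-2c\varphi_X=(p-c)^2+2u$, we get
\[
\iint(p-c)^2=-2\iint u .
\]
The left side tends to $0$ as $z\to\infty$, and the right side does not depend on $z$. Therefore $p\equiv c$ and $u_X=0$, so $u=0$.
\end{proof}

The data $W$ in our theorems depend on choices and are not unique. Curves of positive genus are not treated here, nor is the global problem of \cite{MS} with decaying data on the characteristic plane $T_3=0$.

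\begin{thebibliography}{99}
\bibitem{Kr} I. M. Krichever, Commun. Pure Appl. Math. \emph{47}, 437--475 (1994)
\bibitem{TT} K. Takasaki and T. Takebe, Rev. Math. Phys. \emph{7}, 743--808 (1995)
\bibitem{DMT} M. Dunajski, L. J. Mason and P. Tod, J. Geom. Phys. \emph{37}, 63--93 (2001)
\bibitem{KMR} B. Konopelchenko, L. Mart\'{\i}nez Alonso and O. Ragnisco, \emph{$\bar\partial$-approach to the dispersionless KP hierarchy}, arXiv:nlin/0103023 (2001)
\bibitem{KM} B. Konopelchenko and L. Mart\'{\i}nez Alonso, Phys. Lett. A \emph{286}, 161--166 (2001); \emph{Dispersionless scalar integrable hierarchies, Whitham hierarchy and the quasi-classical $\bar\partial$-dressing method}, arXiv:nlin/0105071 (2001)
\bibitem{BK} L. V. Bogdanov and B. G. Konopelchenko, \emph{Nonlinear Beltrami equation and $\tau$-function for dispersionless hierarchies}, arXiv:nlin/0310038 (2003)
\bibitem{KMM} B. Konopelchenko, L. Mart\'{\i}nez Alonso and E. Medina, \emph{Quasiconformal mappings and solutions of the dispersionless KP hierarchy}, arXiv:nlin/0202013 (2002)
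\bibitem{Mo} M. Y. Mo, \emph{The twistor theory of Whitham hierarchy}, arXiv:nlin/0510013 (2005)
\bibitem{TTT} K. Takasaki, T. Takebe and L. P. Teo, \emph{Non-degenerate solutions of universal Whitham hierarchy}, arXiv:1003.5767 (2010)
\bibitem{MS} S. V. Manakov and P. M. Santini, JETP Lett. \emph{83}, 462--466 (2006)
\bibitem{GS} P. G. Grinevich and P. M. Santini, \emph{Holomorphic eigenfunctions of the vector field associated with the dispersionless Kadomtsev--Petviashvili equation}, arXiv:1111.4446 (2011)
\bibitem{GSW} P. G. Grinevich, P. M. Santini and D. Wu, \emph{The Cauchy problem for the Pavlov equation}, arXiv:1310.5834 (2013); D. Wu, arXiv:1501.05780 (2015)
\bibitem{LM} C. LeBrun and L. J. Mason, Math. Res. Lett. \emph{16}, 291--301 (2009)
\bibitem{Na} F. Nakata, Commun. Math. Phys. \emph{289}, 663--699 (2009)
\bibitem{BMP} J. Bohr, F. Monard and G. P. Paternain, \emph{Local and global blow downs of transport twistor space}, arXiv:2403.05985 (2024)
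\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, Berlin (1983)
\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, Princeton (2009)
\bibitem{Bi} M. Bialy, \emph{Shock formation for forced Burgers equation and application}, arXiv:math/9902138 (1999)
\end{thebibliography}

\end{document}
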